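\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\ad}{ad}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Further spectral gaps of Einstein spaces]{Further gaps in the spectrum of closed Einstein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C24, 53C25, 53C20, 58J50}
\keywords{Einstein space, spectrum, Simon's conjecture, curvature pinching}

\begin{abstract}
Let $M^n$, $n\ge3$, be a closed Einstein space whose sectional curvature has minimum $\kappa_0>0$. Guan and Guo showed that its nonzero Laplace eigenvalues up to $2(n+2)\kappa_0$ can take only three values. We go beyond this bound in every dimension. There are absolute constants $\theta,\gamma>0$ such that every nonzero eigenvalue $\lambda\le(2(n+2)+\theta n^\gamma)\kappa_0$ equals $n\kappa_0$, $2(n+1)\kappa_0$, $2(n+2)\kappa_0$ or $2(n+4)\kappa_0$, and then $M$ is covered by a sphere or by a complex or quaternionic projective space. For large $n$ this gives the next gap $(2(n+2)\kappa_0,2(n+4)\kappa_0)$, which is optimal when $4$ divides $n$, followed by a gap whose length grows like a power of $n$. The proof rests on a new pinching theorem for Einstein spaces.
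\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the gaps in the low spectrum of an Einstein space. Throughout, $(M^n,g)$ is closed and connected, $n\ge3$, $\mathrm{Ric}=\rho g$, and $\kappa_0$ is the minimum of the sectional curvature. We assume $\kappa_0>0$, since otherwise the gaps below are empty. An eigenvalue is a number $\lambda>0$ with $\Delta f=-\lambda f$ for some $f\ne0$. The Lichnerowicz--Obata theorem gives $\lambda\ge n\kappa_0$, with equality only on the round sphere. Simon found a gap above this value.

\begin{thmA}[\cite{Sim}]
If $M$ is not a round sphere, then every eigenvalue exceeds $2n\kappa_0$.
\end{thmA}

He conjectured that the gap extends to $2(n+1)\kappa_0$, the second eigenvalue of the sphere. After a partial result in \cite{BKSS}, Guan and Guo proved this and found one more gap.

\begin{thmB}[\cite{GG}]
No eigenvalue lies in $(n\kappa_0,2(n+1)\kappa_0)$ or in $(2(n+1)\kappa_0,2(n+2)\kappa_0)$.
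\end{thmB}

Their second interval comes from an integral inequality together with the following theorem of Xu and Gu.

\begin{thmC}[\cite{XG}]
If $\rho\le(n+2)\kappa_0$, then $M$ is covered by a round sphere or a complex projective space.
\end{thmC}

In dimension four much more is known (see \cite{CT}), and a classification of positively curved Einstein four-manifolds has been announced in \cite{OA}. For $n\ge5$ we know of no gap above $2(n+2)\kappa_0$, and of no enlargement of the constant $n+2$ in Theorem C. We prove the following. Projective spaces carry their symmetric metrics, with curvature in $[\kappa_0,4\kappa_0]$.

\begin{theorem}\label{main}
There are absolute constants $\theta,\gamma>0$ with the following property. If $M^n$, $n\ge3$, has an eigenvalue
\[
\lambda\le\big(2(n+2)+\theta n^\gamma\big)\kappa_0 ,
\]
then one of the following holds for its universal cover $\widetilde M$:
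\begin{enumerate}
\item $\widetilde M=\mathbb S^n$, and $\lambda=n\kappa_0$ or $\lambda=2(n+1)\kappa_0$;
\item $\widetilde M=\mathbb{CP}^{n/2}$, and $\lambda=2(n+2)\kappa_0$;
\item $\widetilde M=\mathbb{HP}^{n/4}$, $n\ge8$, and $\lambda=2(n+4)\kappa_0$.
\end{enumerate}
\end{theorem}

So $2(n+2)\kappa_0$ is followed by a gap in every dimension. Once $\theta n^\gamma>4$ we get two further gaps.

\begin{corollary}
For all sufficiently large $n$, no eigenvalue satisfies
\[
2(n+2)\kappa_0<\lambda<2(n+4)\kappa_0\quad\text{or}\quad 2(n+4)\kappa_0<\lambda\le(2(n+2)+\theta n^\gamma)\kappa_0 .
\]
If $4$ divides $n$, both ends of the first interval are attained.
\end{corollary}

Theorem \ref{main} follows from an extension of Theorem C, with the same constants $\theta,\gamma$.

\begin{theorem}\label{pinch}
If $\rho\le(n+2+2\theta n^\gamma)\kappa_0$, then $M$ is covered by a round sphere, a complex projective space or a quaternionic projective space.
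\end{theorem}

The statement one would like is that, in every dimension, an eigenvalue below $3(n+2)\kappa_0$ forces $M$ to be locally symmetric. We do not prove this. We also obtain the full gap up to $2(n+4)\kappa_0$ only for large $n$, and we have not computed $\theta$ and $\gamma$.

The main work is the proof of Theorem \ref{pinch} for large $n$. The curvature equation and the Bianchi identity force the curvature to be close to that of a quotient of a sphere by a group action (Lemmas \ref{der}--\ref{rank}). We then construct this sphere over $M$ and identify the action as a Hopf action (Lemma \ref{gauge}). This gives many approximate Killing fields, and a spectral gap for vector fields (Lemma \ref{boch}) turns them into exact ones. Lemma \ref{boch} is the argument of \cite[Lemma 3.1]{GG}, applied to more general tensors. The connection in Lemma \ref{conn} is modelled on O'Neill's formulas \cite{ON}, and the use of an almost flat bundle in Lemma \ref{gauge} follows Ruh \cite{Ruh} and Grove, Karcher and Ruh \cite{GKR}.

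\section{Notations and formulae}

Normalize $\kappa_0=1$. Our sign convention is that $R(x,y,x,y)$ is the sectional curvature. We identify $2$-forms with skew endomorphisms by $a(x,y)=\ip x{ay}$, and write $R(x,y)=R(x,y,\cdot,\cdot)$. For a tensor $T$, $|T|$ is the Hilbert--Schmidt norm, $\|T\|$ is the largest value on unit vectors, and $\|T\|_2$ is the $L^2$ norm. On $2$-forms we also use
\[
\ip ab_0=\frac1n\sum_{p,q}a_{pq}b_{pq},\qquad |a|_0\le\|a\| .
\]
The letter $C$ denotes absolute constants, and $x,y,z,v,w$ are unit vectors in all estimates.

Let $I$ be the curvature tensor of the unit sphere, and put
\[
S=R-I,\qquad \sigma=\rho-(n-1),\qquad L=\frac1{2n}\Delta .
\]
For an algebraic curvature tensor $T$ put $T_v=T(v,\cdot,v,\cdot)$ and $[T]=\max_v|T_v|$. Since $S_v\ge0$ and $\tr S_v=\sigma$, we have $[S]\le\sigma$. The first Bianchi identity gives
\begin{equation}\label{split}
T(x,\cdot,y,\cdot)=\tfrac14(T_{x+y}-T_{x-y})+\tfrac12T(x,y).
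\end{equation}
It also expresses $T(x,\cdot,\cdot,\cdot)$ as a combination of two permutations of its symmetrization in the second and fourth slots. Hence
\begin{equation}\label{jac}
\|T\|\le C[T],\qquad |T(x,\cdot,\cdot,\cdot)|\le C\sqrt n\,[T].
\end{equation}

On an Einstein space $\Delta R=2\rho R-Q(R)$ (see \cite{Br}), where
\[
Q(R)_{ijkl}=\sum_{p,q}\big(R_{ijpq}R_{klpq}+2R_{ipkq}R_{jplq}-2R_{iplq}R_{jpkq}\big).
\]
Since $Q(R)=Q(S)+(2n-2+4\sigma)I$, we get $\Delta S=2\rho S-2\sigma I-Q(S)$. By \eqref{split},
\begin{equation}\label{LS}
\begin{aligned}
LS(x,y,z,w)={}&S(x,y,z,w)-\tfrac12\ip{S(x,y)}{S(z,w)}_0-\tfrac14\ip{S(x,z)}{S(y,w)}_0\\
&+\tfrac14\ip{S(x,w)}{S(y,z)}_0+O\big((1+\sigma)^2/n\big).
\end{aligned}
\end{equation}

Define a self-adjoint operator $A$ on $2$-forms by $(Aa)(x,y)=\frac12\ip{S(x,y)}a_0$. By \eqref{jac}, $\tr A^2=|S|^2/4n^2\le C\sigma^2$. Writing $a=\sum t_j\,x_j\wedge y_j$ in normal form, we have
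\begin{equation}\label{nf}
Aa=\frac1n\sum_jt_jS(x_j,y_j),\qquad \frac1n\sum_j|t_j|\le\frac12|a|_0 .
\end{equation}
In particular $\|(\nabla^kA)a\|\le\|\nabla^kS\|\,|a|_0$.

Call a quantity \emph{bounded} if it is at most $C(1+\sigma)^C$, and \emph{negligible} if it is at most $C(1+\sigma)^Cn^{-1/C}$. We write $\Lambda$ for bounded and $\eps$ for negligible positive quantities, which may change from line to line. We write $T\approx T'$ if $\|T-T'\|$ is negligible. From Lemma \ref{der} on we assume:
\begin{equation}\tag{H}
M\text{ is simply connected},\qquad n\ge n_0,\qquad\sigma\le n^\gamma .
\end{equation}
Only finitely many bounded and negligible quantities occur. We choose the absolute constants $\gamma\le\frac12$ so small and $n_0$ so large that all the products $\Lambda\eps$ that occur are as small as needed.

By \eqref{jac}, $\sum_p|S(x,e_p)|_0^2\le C\sigma^2$. So the two terms with coefficient $\frac14$ in \eqref{LS}, viewed as matrices in $(z,w)$, have bounded Hilbert--Schmidt norm. Using also \eqref{nf}, we obtain
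\begin{equation}\label{LA}
|(LS)(x,y)-(1-A)S(x,y)|_0\le\eps,\qquad |(LA-A+A^2)a|_0\le\eps|a|_0 .
\end{equation}

When we apply the maximum principle at a point, vectors and forms are extended by radial parallel transport, so that their first derivatives and Laplacians vanish there. We also use the inequality
\begin{equation}\label{interp}
|\phi'(0)|\le\frac2s\max_{[0,s]}|\phi|+\frac s2\max_{[0,s]}|\phi''|
\end{equation}
along geodesics. It shows that \emph{a relation $T\approx0$ may be differentiated if the higher derivatives of $T$ are bounded}.

\section{Some lemmas}

The first two lemmas hold in every dimension.

\begin{lemma}\label{boch}
Suppose that $M$ is not a round sphere. Then:
\begin{enumerate}
\item every eigenvalue satisfies $\lambda\ge\frac23\rho+\frac43(n+2)$;
\item if $\rho<2n$, then $\|\mathcal L_\xi g\|_2^2\ge2(2n-\rho)\|\xi\|_2^2$ for every vector field $\xi$ that is $L^2$-orthogonal to the Killing fields.
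\end{enumerate}
Moreover, any $M$ with $\rho<2n$ has no infinitesimal Einstein deformations.
\end{lemma}

\begin{proof}
Let $h$ be a trace-free symmetric $2$-tensor with $\Delta_Lh=\mu h$, where $\Delta_L$ is the Lichnerowicz Laplacian. Diagonalize $h$, and put $q=\int\sum_{i<j}R_{ijij}(h_i-h_j)^2\ge n\|h\|_2^2$. The definition of $\Delta_L$ and the Ricci identity give
\[
\|\nabla h\|_2^2=\mu\|h\|_2^2-2q,\qquad\int\sum h_{ij,k}h_{jk,i}=\|\dv h\|_2^2-q .
\]
The full symmetrization $T$ of $\nabla h$ has trace $\frac23\dv h$, and $|T|^2\ge\frac3{n+2}|\tr T|^2$. Since $3|T|^2=|\nabla h|^2+2\sum h_{ij,k}h_{jk,i}$, we get
\begin{equation}\label{key}
\mu\|h\|_2^2+\frac{2n}{n+2}\|\dv h\|_2^2\ge4n\|h\|_2^2 .
\end{equation}
An infinitesimal Einstein deformation has $\dv h=0$ and $\mu=2\rho$, so the last assertion follows.

For (1), let $h$ be the trace-free Hessian of an eigenfunction. It is nonzero by Obata's theorem. Here $\mu=\lambda$ and $\|\dv h\|_2^2=(\frac{n-1}n\lambda-\rho)\|h\|_2^2$, so \eqref{key} is (1).

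For (2), use
\begin{equation}\label{yano}
\tfrac12\|\mathcal L_\xi g\|_2^2=\|\nabla\xi\|_2^2+\|\dv\xi\|_2^2-\rho\|\xi\|_2^2 .
\end{equation}
This quadratic form is diagonal in an orthonormal basis of exact and coclosed eigenforms of the Hodge Laplacian. On an exact one its value is $2(\lambda-\rho)$, and $\lambda>2n$ by (1). On a coclosed one with eigenvalue $\mu$ its value is $\mu-2\rho$. If this one is not Killing, apply \eqref{key} to $h=\mathcal L_\xi g$, for which $\|\dv h\|_2^2=\frac12(\mu-2\rho)\|h\|_2^2$. This gives $\mu-2\rho\ge\frac{n+2}{n+1}(2n-\rho)$.
\end{proof}

We collect the known results that we need.

\begin{lemma}\label{known}
\begin{enumerate}
\item \cite{Br} A closed Einstein space with sectional curvature in $[1,4]$ is locally symmetric.
\item (Klingenberg; Abresch--Meyer \cite{AM}) For each $n$ there is $K_n>4$ such that a closed simply connected $n$-manifold with sectional curvature in $[1,K]$, $K\le K_n$, has injectivity radius at least $\pi/\sqrt K$.
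\item (Koiso; see \cite[Chapter 12]{Be}) An Einstein metric without infinitesimal Einstein deformations is isolated among Einstein metrics, up to scaling and diffeomorphisms.
\item \cite{GKR,Ka} There are absolute constants $\eta_0,C>0$ with the following property. Let $G$ be a compact Lie group and $\phi:G\to O(k)$ a continuous map with $\|\phi(gh)-\phi(g)\phi(h)\|\le\eta\le\eta_0$ for all $g,h$. Then some continuous homomorphism $\varrho:G\to O(k)$ satisfies $\|\varrho-\phi\|\le C\eta$.
\end{enumerate}
\end{lemma}

For the rest of this section we assume (H).

\begin{lemma}\label{der}
For each fixed $k$, $\|\nabla^kS\|$ and $\|L\nabla^kS\|$ are bounded. Moreover
\begin{equation}\label{cross}
\frac1n\sum_i|(\nabla_iS)(x,y)|_0^2\le\eps,\qquad\frac1n\sum_i|(\nabla_iA)a|_0^2\le\eps|a|_0^2 .
\end{equation}
\end{lemma}

\begin{proof}
The case $k=0$ follows from \eqref{jac} and \eqref{LS}. Let $k\ge1$, assume the lower cases, and put $T=\nabla^kS$ and $m_k=\max_M\|T\|$. Consider the matrices obtained from $T$ by leaving the outermost derivative slot and one other slot free, and inserting unit vectors elsewhere. Let $\sqrt n\,b_k$ be the largest Hilbert--Schmidt norm of such a matrix.

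Differentiating $\Delta R=2\rho R-Q(R)$ and using $\dv R=0$, we get
\[
\Delta T=(k+2)\rho T+R\star T+\sum_{0<i<k}\nabla^iS\star\nabla^{k-i}S .
\]
Here $\star$ denotes a sum of terms, their number depending only on $k$, in which two slots of one factor are contracted with two slots of the other. The last sum has norm at most $n\Lambda$.

On unit vectors, a term of $R\star T$ is $\ip XY$, with matrices $X$ coming from $R$ and $Y$ from $T$. By \eqref{split}, the skew part of $X$ has Hilbert--Schmidt norm at most $\sqrt n\Lambda$. Its symmetric part is a bounded multiple of $g$ plus a matrix of bounded Hilbert--Schmidt norm. So
\[
|\ip XY|\le\Lambda\big(\sqrt n\,|Y^{\rm skew}|+|\tr Y|+\sqrt n\,m_k\big).
\]
Suppose that one free slot of $Y$ is a derivative slot. Commuting it to the outermost position changes $T$ by a bounded tensor, so $|Y|\le\sqrt n(b_k+\Lambda)$. Suppose instead that both are curvature slots. Then $\tr Y=0$. By the first Bianchi identity, $Y^{\rm skew}$ is a multiple of a matrix whose free slots form a skew pair of $S$, and the second Bianchi identity reduces this to the previous case. Altogether
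\[
\|\Delta T-(k+2)\rho T\|\le n\Lambda\,(1+b_k+m_k/\sqrt n).
\]
Evaluating at a point and unit vectors where $m_k$ is attained, and using $\rho\ge n-1$, we find
\[
m_k\le\Lambda(1+b_k),\qquad\|LT\|\le\Lambda(1+b_k).
\]

We bound $b_k$ by Bernstein's method. Leave free the slot of $\nabla^{k-1}S$ that realizes $b_k$, and insert unit vectors in the others. Call the resulting covector $t$, and let $Y$ be the corresponding matrix of $T$. Put $\beta=|Y|^2/n\le b_k^2$. Then
\[
L|t|^2\ge\beta-\Lambda,\qquad L\beta\ge-2b_k\|LT\|\ge-\Lambda_1(1+b_k)^2
\]
with $\Lambda_1$ bounded. Maximize $\beta+4\Lambda_1|t|^2$ over all points and unit vectors. At the maximum, $\beta\le\Lambda+\frac14(1+b_k)^2$. Since $|t|$ is bounded, $b_k^2\le\Lambda+\frac14(1+b_k)^2$. So $b_k$ is bounded, which completes the induction.

We have $[S]\le\sigma$ and $[\nabla^2_{x,x}S]\le\sqrt n\Lambda$. So \eqref{interp} with $s=n^{-1/4}$ gives $[\nabla_xS]\le n^{1/4}\Lambda$. Now $(\nabla_iS)(x,y)=(\nabla_xS)(e_i,y)-(\nabla_yS)(e_i,x)$, and \eqref{jac} yields $\sum_i|(\nabla_iS)(x,y)|_0^2\le\sqrt n\Lambda$. This is the first part of \eqref{cross}. The second follows by \eqref{nf}.
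\end{proof}

Let $\alpha_1\ge\alpha_2\ge\cdots$ be the eigenvalues of $A$.

\begin{lemma}\label{spec}
There is a bounded integer $\nu\ge0$ such that $|\alpha_i|\le\eps$ on $M$ for all $i>\nu$. If $\nu\ge1$, then $\alpha_\nu(p_0)\ge1/(2\nu)$ at some point $p_0$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the minimum over $M$ of the lowest eigenvalue. By \eqref{LA}, $0\le\alpha-\alpha^2+\eps$, so $\alpha\ge-\eps$.

Let $k_0$ be the least integer greater than $4\max\tr A^2$, and let $k\le k_0$. Suppose that $\alpha_k>0$ somewhere. Then $\sum_{i\le k}1/\alpha_i$ attains a minimum $H$ on $\{\alpha_k>0\}$, at a point $p$. Extend orthonormal eigenforms $a_1,\dots,a_k$ from $p$, and put $G_{ij}=\ip{Aa_i}{a_j}_0$. By interlacing, $\tr G^{-1}$ has a local minimum at $p$. There, by \eqref{LA} and \eqref{cross},
\[
\begin{aligned}
0\le L\tr G^{-1}&=-\tr(G^{-2}LG)+\frac1n\sum_l\tr\big(G^{-1}(\nabla_lG)G^{-1}(\nabla_lG)G^{-1}\big)\\
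&\le k-H+\eps(H^2+H^3).
\end{aligned}
\]
So either $H\le2k$, or $H\ge1/(2\sqrt\eps)$. In the second case $\alpha_k\le k/H$ is negligible on all of $M$. In the first case $\alpha_k(p)\ge1/(2k)$. Also the harmonic mean of $\alpha_1(p),\dots,\alpha_k(p)$ is then at least $\frac12$, so $\tr A^2\ge k/4$ and $k<k_0$. Let $\nu$ be the largest $k$ for which the first case occurs, or $0$ if there is none.
\end{proof}

For $\beta>0$ with $1/\beta$ bounded, put $M_\beta=\{\alpha_\nu\ge\beta\}$. If $\nu=0$, put $M_\beta=M$. Over $M_\beta$, let $\V$ be the sum of the eigenspaces of $\alpha_1,\dots,\alpha_\nu$, with the norm $|\cdot|_0$. Let $\Pi$ be the orthogonal projection onto $\V$, and let $\nabla'=\Pi\nabla$ be the induced metric connection. Define a $\V$-valued $2$-form and a second metric on $\V$ by
\[
\Omega(x,y)=\tfrac12\Pi S(x,y),\qquad u(a,b)=\ip{A^{-1}a}b_0 .
\]
By the definition of $A$,
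\begin{equation}\label{taut}
a(x,y)=u(a,\Omega(x,y))\qquad(a\in\V).
\end{equation}
Writing $\Pi$ as a contour integral of the resolvent of $A$, we see from Lemma \ref{der} that $\Pi$, $u$, $u^{-1}$, $\Omega$ and their derivatives are bounded. In particular $\|a\|\le\Lambda|a|_0$ on $\V$. The function $\alpha_\nu$ has a bounded Lipschitz constant, so geodesics of length $1/\Lambda$ starting in $M_\beta$ stay in $M_{\beta/2}$. Thus the relations proved below for every such $\beta$ may be differentiated.

\begin{lemma}\label{oneill}
On $M_\beta$ we have $d^{\nabla'}\Omega\approx0$ and
\begin{equation}\label{Sform}
\begin{aligned}
S(x,y,z,w)\approx{}&2u(\Omega(x,y),\Omega(z,w))+u(\Omega(x,z),\Omega(y,w))\\
&-u(\Omega(x,w),\Omega(y,z)).
\end{aligned}
\end{equation}
In particular $S\approx0$ if $\nu=0$.
\end{lemma}

\begin{proof}
In this proof $\eps$ is one fixed negligible quantity, large enough for all the estimates. Put $\delta=1/(e^t-1)$, with $t$ in the range where $\eps^{1/4}\le\delta\le1$. On all of $M$ put
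\[
s=S(x,y),\qquad a=(A+\delta)^{-1}s,\qquad Z=\tfrac34\ip as_0 .
\]
With $f_i=\nabla_is-(\nabla_iA)a$, we have
\[
\tfrac43LZ=2\ip a{Ls}_0-\ip{(LA)a}a_0+\frac1n\sum_i\ip{(A+\delta)^{-1}f_i}{f_i}_0 .
\]
By \eqref{LA} and \eqref{cross}, this equals $\ip{(1-A)(A+2\delta)a}a_0+O(\eps\delta^{-3})$. Now
\[
(1-A)(A+2\delta)=(A+\delta)-(A+\delta)^2+\delta(1+\delta),\qquad\dot\delta=-\delta(1+\delta).
\]
Hence $LZ=Z-\frac34|s|_0^2+\partial_tZ+O(\eps\delta^{-3})$. By \eqref{LS}, the function $Y=S(x,y,x,y)-Z$ therefore satisfies
\[
\partial_tY=LY-Y+O(\eps\delta^{-3}).
\]
It is bounded when $\delta=1$. The maximum principle over pairs of unit vectors gives $|Y|\le\Lambda e^{-t}+C\eps\delta^{-3}\le\Lambda\delta$.

On $M_\beta$ put $s^\perp=s-\Pi s$. By Lemma \ref{spec}, its contribution to $Z$ is comparable to $|s^\perp|_0^2/\delta$. Since $Z$ is bounded, the choice $\delta=\eps^{1/4}$ gives $|s^\perp|_0^2\le\Lambda\eps^{1/4}$. The choice $\delta=\eps^{1/8}$ then gives
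\[
S(x,y,x,y)\approx3u(\Omega(x,y),\Omega(x,y)).
\]
Both sides of \eqref{Sform} are algebraic curvature tensors, so \eqref{Sform} follows by polarization. Finally $\Pi(\nabla\Pi)\Pi=0$, so the second Bianchi identity gives $d^{\nabla'}\Omega=\frac12\Pi(\nabla\Pi)\wedge(1-\Pi)S\approx0$.
\end{proof}

Suppose from now on that $\nu\ge1$. For $b\in\V$ with $|b|_0$ bounded and a bilinear expression $\Phi(y,z)$, put
\[
\Av_b\Phi=\frac1n\sum_{p,q}b_{pq}\Phi(e_p,e_q).
\]
Then $|\Av_b\Phi|\le\|b\|\,\|\Phi\|$ and $\Av_b\Omega=Ab$. Call $\Phi$ \emph{split} if it is a sum of a bounded number of products $\Phi_1(y)\Phi_2(z)$ of bounded linear factors, one of which is scalar. The average of such a product is at most $\|b\|\|\Phi_1\|\|\Phi_2\|/n$. So \emph{split expressions have negligible average}.

Put $u_x=\nabla'_xu$, and define $B_x$ by $u(B_xa,b)=\frac12u_x(a,b)$. Let
\[
E=\mathbb Rr\oplus TM\oplus\V,
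\]
with the metric $1\oplus g\oplus u$. We write $\hat a$ for $a\in\V$ regarded as an element of $E$. By \eqref{taut}, the formulas
\[
D_xr=x,\qquad D_xy=\nabla_xy-\ip xyr+\widehat{\Omega(x,y)},\qquad D_x\hat a=\widehat{\nabla'_xa}+\widehat{B_xa}+ax
\]
define a metric connection on $E$. Let $F$ be its curvature. For $a\in\V$ define a skew endomorphism $W_a$ of $E$ by
\[
W_ar=\hat a,\qquad W_ax=ax+\widehat{B_xa},
\]
and by requiring its $\V\V$ block to be that of $\frac12\Av_{A^{-1}a}F$. Then
\begin{equation}\label{sym}
\ip{W_a\hat b}z=-\tfrac12u_z(a,b)=\ip{W_b\hat a}z .
\end{equation}
We differentiate $W\in\V^*\otimes\mathfrak{so}(E)$ using $\nabla'$ and $D$. The tensors $F$, $W$ and their derivatives are bounded.

\begin{lemma}\label{conn}
On $M_\beta$ we have $F(x,y)\approx2W_{\Omega(x,y)}$ and $DW\approx0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the derivative of $a$.} Put $A_x=\nabla'_x(A|_\V)$, so that $u(A_xb,\cdot)=-u_x(Ab,\cdot)$. Differentiate $\Av_b\Omega=Ab$, noting that the same average of $\Omega$ against a form orthogonal to $\V$ is zero. Then use $d^{\nabla'}\Omega\approx0$. With averages taken in $(y,z)$, this gives
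\[
\Av_b(\nabla'_x\Omega)(y,z)=A_xb,\qquad\Av_b(\nabla'_y\Omega)(z,x)\approx-\tfrac12A_xb .
\]
Put $a=Ab$. Differentiating \eqref{Sform} and discarding split terms, we find
\begin{align*}
\Av_b(\nabla_xS)(y,z,v,w)&\approx2u\big(a,(\nabla'_x\Omega)(v,w)\big),\\
\Av_b(\nabla_yS)(z,x,v,w)&\approx u_x(a,\Omega(v,w))+\tfrac12u_v(a,\Omega(x,w))-\tfrac12u_w(a,\Omega(x,v)).
\end{align*}
By the second Bianchi identity, the first line plus twice the second is zero. By \eqref{taut}, a section $a$ of $\V$ with $\nabla'a=0$ at the given point therefore satisfies
\begin{equation}\label{da}
(\nabla_xa)(v,w)-\tfrac12u_w(a,\Omega(x,v))+\tfrac12u_v(a,\Omega(x,w))\approx0 .
\end{equation}

\emph{Step 2: the blocks involving $r$, and the $TT$ block.} The definitions give, exactly,
\[
(D_xW)_ar=0,\qquad F(x,y)r=2\widehat{\Omega(x,y)}=2W_{\Omega(x,y)}r .
\]
They also show that $\ip v{(D_xW)_aw}$ is the left side of \eqref{da}, and that
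\[
\ip z{F(x,y)w}=S(x,y,z,w)-u(\Omega(x,z),\Omega(y,w))+u(\Omega(x,w),\Omega(y,z)).
\]
By \eqref{Sform} and \eqref{taut}, the last expression is $\approx2\ip z{W_{\Omega(x,y)}w}$. So both claims hold in these blocks.

\emph{Step 3: the $T\V$ block of $F$.} Let $R'$ be the curvature of $\nabla'$. The Ricci identity reads
\begin{equation}\label{ricci}
(D^2_{x,y}W-D^2_{y,x}W)_a=[F(x,y),W_a]-W_{R'(x,y)a}.
\end{equation}
Differentiating $(D_yW)_ar=0$ gives $(D^2_{x,y}W)_ar=-(D_yW)_ax$. Apply \eqref{ricci} to $r$ and pair with $z$. The left side is negligible by Step 2. With \eqref{sym} we get
\[
\ip{F(x,y)\hat a}z\approx2\ip{W_a\widehat{\Omega(x,y)}}z=2\ip{W_{\Omega(x,y)}\hat a}z .
\]

\emph{Step 4: the remaining blocks.} We now have $F\approx2W_\Omega+F'$, where $F'$ is the $\V\V$ block of $F-2W_\Omega$. By the definition of $W$, $\Av_bF'=0$. The Bianchi identity for $D$ and $d^{\nabla'}\Omega\approx0$ give
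\begin{equation}\label{bi}
\sum_{\rm cyc}\big(2(D_xW)_{\Omega(y,z)}+(D_xF')(y,z)\big)\approx0,
\end{equation}
where the sum is cyclic in $x,y,z$. Apply this to $\hat a$ and pair with $w$:
\[
\sum_{\rm cyc}\Big(2\ip{(D_xW)_{\Omega(y,z)}\hat a}w-\ip{F'(y,z)\hat a}{\widehat{\Omega(x,w)}}\Big)\approx0 .
\]
Average in $(y,z)$. The two permuted summands are split, so $\ip{(D_xW)_{Ab}\hat a}w\approx0$. Thus the $T\V$ block of $DW$ is negligible, and only the terms with $F'$ remain. Averaging these in $(x,w)$ gives $\ip{F'(y,z)\hat a}{\widehat{Ab}}\approx0$, that is, $F'\approx0$. Finally, averaging \eqref{bi} in $(y,z)$ gives $DW\approx0$.
\end{proof}

For $a,b\in\V$ put $\{a,b\}=\Pi[a,b]$. The form $\ip{\{a,b\}}c_0$ is alternating.

\begin{lemma}\label{rank}
We have $M_\beta=M$ for some $\beta$ with $1/\beta$ bounded. Moreover
\begin{equation}\label{lie}
|W_ae|\ge\Lambda^{-1}|a|_0|e|,\qquad[W_a,W_b]\approx W_{\{a,b\}},\qquad R'(x,y)a\approx2\{\Omega(x,y),a\}.
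\end{equation}
Either $\nu=1$, or $\nu=3$ and $\{a,b\}\approx k_0\,a\times b$ for a constant $k_0\ge\Lambda^{-1}$.
\end{lemma}

\begin{proof}
At $p_0$ we have $\|W_a\|\le\Lambda_0|a|_0$ for some bounded $\Lambda_0\ge\nu$. Take $\beta=1/(8\Lambda_0^2)$, and follow a minimizing geodesic from $p_0$. Its length is at most $\pi$. As long as it stays in $M_\beta$, the relation $DW\approx0$ gives $\|W_a\|\le2\Lambda_0|a|_0$. Since $u(a,a)=|W_ar|^2$, this implies $\alpha_\nu\ge2\beta$. So the geodesic never leaves $M_\beta$.

Along a geodesic with initial velocity $v$, we have $r(t)=r\cos t+v\sin t$ in a $D$-parallel frame. Let $e\in E$ be a unit vector. Choose a tangent vector $v$ orthogonal to $e$ and to all $W_be$, and transport $e$ for time $\pi/2$ in the direction $v$. The result $e'$ has $\ip{e'}r=0$ and $\ip{e'}{\hat b}=\ip{e'}{W_br}\approx0$. So it is negligibly close to a unit tangent vector. Transporting for time $\pi/2$ in that direction takes $e'$ negligibly close to $r$. Therefore $|W_ae|\approx|W_{a'}r|=u(a',a')^{1/2}$, where $a'$ is the transport of $a$. This proves the first part of \eqref{lie}.

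By \eqref{ricci} and Lemma \ref{conn}, $2[W_{\Omega(x,y)},W_b]\approx W_{R'(x,y)b}$. Averaging gives $[W_a,W_b]\approx W_c$ for some bounded $c\in\V$. The $TT$ block of $[W_a,W_b]$ differs from $[a,b]$ by a matrix of bounded norm and bounded rank. Hence $|[a,b]-c|_0$ is negligible, and $c\approx\{a,b\}$. The rest of \eqref{lie} follows. It implies that $\{\,,\}$ satisfies the Jacobi identity up to a negligible error.

Suppose that $\nu\ge2$, and let $a,b$ be orthonormal. The operators $H_1=iW_a$ and $H_2=iW_b$ are Hermitian. If $e$ is a unit eigenvector of $H_1+iH_2$ with eigenvalue $s+it$, then expanding $|(H_1+iH_2-s-it)e|^2=0$ gives
\[
|(H_1-s)e|^2+|(H_2-t)e|^2\le\|[W_a,W_b]\| .
\]
So some unit vector $c$ in the span of $a,b$ has $|W_ce|^2\le\|[W_a,W_b]\|$. By \eqref{lie}, $|\{a,b\}|_0\ge\Lambda^{-1}$.

Now choose orthonormal $a,b$ minimizing $k=|\{a,b\}|_0$, and put $c=\{a,b\}/k$. By minimality, $\{b,c\}=ka$ and $\{c,a\}=kb$. Suppose that the orthogonal complement of $a,b,c$ is nonzero. It is invariant under $\ad a$, $\ad b$ and $\ad c$, where $\ad a=\{a,\cdot\}$. On its complexification put $H=i\ad a$ and $N_\pm=\ad b\pm i\ad c$. Then
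\[
[H,N_-]\approx-kN_-,\qquad[N_-,N_+]\approx2kH,\qquad N_\pm^*=-N_\mp .
\]
The spectrum of $H$ is symmetric about $0$ and, by minimality, avoids $(-k,k)$. Let $\alpha\ge k$ be its least positive element, with unit eigenvector $\zeta$. Then $|N_-\zeta|^2-|N_+\zeta|^2\approx2k\alpha$, so $|N_-\zeta|\ge k$. Also $(H-\alpha+k)N_-\zeta\approx0$. This is impossible, because $\alpha-k$ has distance at least $k$ from the spectrum. Hence $\nu=3$.

In this case $\{a,b\}=k\,a\times b$ for a suitable orientation and a function $k\ge\Lambda^{-1}$. Differentiating $[W_a,W_b]\approx kW_{a\times b}$ gives $dk\approx0$. So $k$ is negligibly close to a constant.
\end{proof}

\begin{lemma}\label{gauge}
There are a principal $G$-bundle $P\to M$ with connection, whose adjoint bundle is $\V$, a representation $\varrho$ of $G$, and linear isometries $U_p:E_p\to\mathbb R^{n+\nu+1}$ depending smoothly on $p\in P$, such that:
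\begin{enumerate}
\item either $n=2m$, $G=U(1)$ and $\varrho$ is scalar multiplication on $\mathbb C^{m+1}$, or $n=4m$, $G=Sp(1)$ and $\varrho$ is scalar multiplication on $\mathbb H^{m+1}$;
\item $U_{pg}=\varrho(g)^{-1}U_p$;
\item $D_XU\approx0$ for horizontal unit $X$, and $UW_aU^{-1}\approx d\varrho(a)$.
\end{enumerate}
Here $E$ and $D$ are pulled back to $P$.
\end{lemma}

\begin{proof}
\emph{Step 1: a bundle with curvature $\Theta\approx2\Omega$.} If $\nu=3$, take the oriented orthonormal frame bundle of $\V$ with the connection $\nabla'$. Identify $\mathfrak{so}(3)$ with $\mathbb R^3$, with the bracket $k_0\,a\times b$. Then $\Theta\approx2\Omega$ by \eqref{lie}.

If $\nu=1$, then $\V$ has a parallel unit section $a$, and we regard $\Omega$ as a real form. Put $|W_a|_{\rm op}=(-W_a^2)^{1/2}$ and $J=W_a|W_a|_{\rm op}^{-1}$. This is a complex structure on $E$. By \eqref{lie} and the contour integral formula, its derivatives are bounded and $DJ\approx0$. The Hermitian connection $D-\frac12J\,DJ$ has curvature $\approx2\Omega W_a$. So the curvature of the determinant line bundle, divided by $in$, is $\approx\mu\Omega$, where $\mu=\frac1n\tr|W_a|_{\rm op}$. Both $\mu$ and $1/\mu$ are bounded, and $d\mu\approx0$. Take the unit circle bundle, and identify its Lie algebra with $\mathbb R$ by the appropriate constant factor. Then $\Theta\approx2\Omega$.

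\emph{Step 2: the total space is almost round.} Let $\vartheta$ be the connection form, regarded as $\V$-valued, and put $\widetilde D=D-W_\vartheta$ on the total space. Since $d^{\nabla'}\vartheta(X,Y)=\Theta(X,Y)+[\vartheta X,\vartheta Y]$, its curvature is
\[
\begin{aligned}
\widetilde F(X,Y)={}&(F-W_\Theta)(X,Y)-(D_XW)_{\vartheta Y}+(D_YW)_{\vartheta X}\\
&+[W_{\vartheta X},W_{\vartheta Y}]-W_{[\vartheta X,\vartheta Y]} .
\end{aligned}
\]
Give the total space the invariant metric $g+u(\vartheta,\vartheta)$. By Lemmas \ref{conn} and \ref{rank}, $\widetilde F$ and its first derivative are negligible. The map $X\mapsto\widetilde D_Xr$ is an isometry from the tangent bundle onto $r^\perp$. Through it, $\widetilde D$ induces a metric connection on the tangent bundle, with torsion $\widetilde Fr$ and curvature $\approx I$. By the Koszul formula, this connection differs from the Levi-Civita connection by a tensor that is negligible together with its derivative. So all sectional curvatures are $\approx1$.

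Let $P$ be the universal cover of the total space. It is compact. Since $M$ is simply connected, $P$ is a principal bundle over $M$ for a compact connected cover $G$ of the structure group. The group $G$ acts by isometries and preserves $\widetilde D$.

\emph{Step 3: an almost parallel frame.} By Lemma \ref{known}(2), the injectivity radius of $P$ is at least $\pi-\eps$. Choose points $p_\pm$ at distance at least $\pi-\eps$, with distance functions $d_\pm$. Toponogov's bound on the perimeter of a triangle gives $d_++d_-\le\pi+\eps$. On the balls $\{d_\pm<5/2\}$, radial $\widetilde D$-parallel transport gives orthogonal trivializations $U_\pm$ of $E$. Their covariant derivatives are integrals of $\widetilde F$ against Jacobi fields, which are bounded by Rauch's theorem. So $\widetilde DU_\pm\approx0$.

The second ball contains $\{d_+\ge1\}$. The band $\{1\le d_+\le2\}$ is connected, with intrinsic diameter at most $C$. So $U_-U_+^{-1}$ is negligibly close to a constant on the band, and we may take this constant to be the identity. Interpolate between $U_+$ and $U_-$ by a cutoff function of $d_+$, and take the orthogonal factor of the polar decomposition. This gives a global orthogonal trivialization $U$ with $\widetilde DU\approx0$.

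\emph{Step 4: equivariance.} For $g\in G$, the matrix $U_pU_{pg}^{-1}$ has negligible derivative in $p$. So it is $\approx\phi(g)$, its value at a base point, and $\phi(gh)\approx\phi(g)\phi(h)$. Lemma \ref{known}(4) gives a representation $\varrho\approx\phi$. Replace $U_p$ by the orthogonal factor of $\int_G\varrho(g)U_{pg}\,dg$. Then (2) holds, and still $\widetilde DU\approx0$. In horizontal directions this is the first part of (3). In vertical directions, by (2), it is the second part.

The map $p\mapsto U_pr$ sends $P$ to $\mathbb S^{n+\nu}$, and its differential is negligibly close to an isometry. It is therefore a covering, hence a diffeomorphism. It is equivariant and $G$ acts freely on $P$, so $\varrho$ acts freely on the sphere. Since $G$ is $U(1)$, $SO(3)$ or $Sp(1)$, and a maximal torus acts freely, all weights are $\pm1$. This gives (1).
\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{pinch}}

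\begin{proof}[Proof of Theorem \ref{pinch}]
We may assume that $M$ is simply connected and $\kappa_0=1$. We first show that $M$ is a symmetric space.

\emph{Large dimensions.} Assume (H). If $\nu=0$, then $M$ is symmetric by Lemmas \ref{oneill} and \ref{known}(1). So let $\nu\ge1$. Then $A\ne0$, so $M$ is not a round sphere.

By Lemma \ref{gauge}(1), $d\varrho(a)^2=-\kappa^2|a|_0^2$ for a constant $\kappa>0$. Comparing Hilbert--Schmidt norms in Lemma \ref{gauge}(3) gives $\kappa\approx1$. Hence $W_a^2\approx-|a|_0^2$ and $u\approx\ip\cdot\cdot_0$. Differentiating the latter gives $B\approx0$, and therefore
\begin{equation}\label{cliff}
a^2\approx-|a|_0^2\quad\text{on }TM\qquad(a\in\V).
\end{equation}

Let $\mathfrak k$ be the space of skew matrices that commute with $\varrho(G)$ and are orthogonal to the image of $d\varrho$. It is $\mathfrak{su}(m+1)$ or $\mathfrak{sp}(m+1)$. For $\Psi_0\in\mathfrak k$, the endomorphism $\Psi=U^{-1}\Psi_0U$ is $G$-invariant, so it descends to $M$. Write
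\[
\Psi r=\xi+\hat b\quad(\xi\in TM,\ b\in\V),\qquad N^2=|\Psi|^2+n|\Psi r|^2 ,
\]
and let $\Psi'$ be the $TT$ block of $\Psi$. Differentiating $\ip\xi y=\ip{\Psi r}y$ gives
\[
\nabla_x\xi=(\Psi'-b)x+\mathcal Ex,\qquad\ip{\mathcal Ex}y=\ip{(D_x\Psi)r}y .
\]
By Lemma \ref{gauge}(3), $D_x\Psi=[\Psi,\omega(x)]$ with $\|\omega(x)\|\le\eps$. The matrix $\ip{\Psi\omega(x)r}y$ has Hilbert--Schmidt norm at most $\eps|\Psi|$. The matrix $\ip{\omega(x)\Psi r}y$ has operator norm at most $\eps|\Psi r|$. So $|\mathcal E|\le\eps N$. Since $\Psi'-b$ is skew,
\begin{equation}\label{small}
|\mathcal L_\xi g|\le\eps N .
\end{equation}

Next we bound $N$. For unit $a\in\V$, Lemma \ref{gauge}(3) gives $|[\Psi,W_a]|\le\eps|\Psi|$. So $|\Psi\hat a|=|\Psi W_ar|\le2|\Psi r|+\eps|\Psi|$, and hence $|\Psi-\Psi'|\le\eps N$. Since $\Psi_0$ is orthogonal to $d\varrho(b)$, we also have $|\ip\Psi{W_b}|\le\eps\sqrt n\,|\Psi||b|_0$. Moreover $|W_b-b|\le C|b|_0\le CN/\sqrt n$. Therefore $|\ip{\Psi'}b|\le\eps N^2$, and
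\[
|\nabla\xi|^2+n|\xi|^2\ge|\Psi|^2+n|b|_0^2+n|\xi|^2-\eps N^2\ge\tfrac12N^2 .
\]
In particular $\Psi_0\mapsto\xi$ is injective. Combining this inequality with \eqref{small} and \eqref{yano} yields
\[
\|\mathcal L_\xi g\|_2^2\le\eps n\|\xi\|_2^2 .
\]
Under (H) we have $2n-\rho\ge n/2$. By Lemma \ref{boch}(2), no nonzero $\xi$ of this form is orthogonal to all Killing fields. Hence the isometry group of $M$ has dimension at least $\dim\mathfrak k$.

Fix $p\in M$. The isotropy group at $p$ has dimension at least $\dim\mathfrak k-n$. This number is $\dim U(m)$ if $\nu=1$, and $\dim Sp(m)+3$ if $\nu=3$. The isotropy group preserves $\V_p$, so the subgroup $H$ acting trivially on $\V_p$ has dimension at least $\dim U(m)$, respectively $\dim Sp(m)$.

By \eqref{cliff}, the orthogonal factor $J_1$ of a unit $a\in\V_p$ is a complex structure, and it commutes with $H$. If $\nu=3$, take a unit $a'\in\V_p$ orthogonal to $a$. Then $\frac12(a'+J_1a'J_1)\approx a'$ is invertible. Its orthogonal factor is a second complex structure, which anticommutes with $J_1$ and commutes with $H$. So $H\subset U(m)$, respectively $H\subset Sp(m)$, and equality holds by dimension. Thus $-\mathrm{id}\in H$. Since $p$ was arbitrary, $M$ is symmetric.

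\emph{A fixed dimension.} We claim that for each $n\ge3$ there is $\delta_n>0$ such that $\sigma\le3+\delta_n$ forces $M$ to be symmetric. Otherwise there are nonsymmetric simply connected $M_j$ with $\limsup\sigma_j\le3$. Their sectional curvatures lie in $[1,1+\sigma_j]$, so their injectivity radii are bounded below by Lemma \ref{known}(2). By Cheeger--Gromov compactness and elliptic regularity, a subsequence converges smoothly to an Einstein space with curvature in $[1,4]$ and $\rho\le n+2<2n$. The limit is symmetric by Lemma \ref{known}(1). It is isolated by Lemma \ref{boch}, whose proof uses only that the curvature is at least $1$, and Lemma \ref{known}(3). So $M_j$ is symmetric for large $j$, a contradiction.

\emph{Conclusion.} Enlarge $n_0$ so that $n_0^\gamma\ge6$. Choose $0<\theta\le\frac14$ so that $2\theta n^\gamma\le\delta_n$ for $3\le n<n_0$. The hypothesis of the theorem is $\sigma\le3+2\theta n^\gamma$. It implies (H) if $n\ge n_0$, and $\sigma\le3+\delta_n$ otherwise. So $M$ is symmetric, and it has rank one because its curvature is positive. The Cayley plane has $n=16$ and $\sigma=21$, and is excluded.
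\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Normalize $\kappa_0=1$. If $M$ is not a round sphere, Lemma \ref{boch}(1) gives
\[
\rho\le\tfrac32\lambda-2(n+2)\le n+2+\tfrac32\theta n^\gamma .
\]
By Theorem \ref{pinch}, in all cases $\widetilde M$ is a sphere or a complex or quaternionic projective space, and $\lambda$ is an eigenvalue of $\widetilde M$. The lowest eigenvalues of these spaces are
\[
\begin{aligned}
\mathbb S^n&:\quad n,\ \ 2(n+1),\ \ 3(n+2);\\
\mathbb{CP}^{n/2}&:\quad2(n+2),\ \ 4(n+4);\\
\mathbb{HP}^{n/4}\ (n\ge8)&:\quad2(n+4),\ \ 4(n+6).
\end{aligned}
\]
The last number in each row exceeds $2(n+2)+\theta n^\gamma$. This proves the theorem, and the corollary follows from it and from the same list.
\end{proof}

\end{document}
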